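\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bD}{\boldsymbol{\Delta}}

\title{Sharp Limits of Flexibility for Multivariate Space-Time Cross-Covariance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Running title: Space-Time Cross-Covariance Functions with Prescribed Margins.

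\section*{Abstract}

A model for multivariate space-time data should give each variable its own spatial and temporal covariance and still allow strong correlations between variables. We study how far this is possible over all random fields, with no restriction to a parametric family. For two variables with arbitrary margins, we give an explicit formula for the largest possible colocated correlation. It shows that a valid spatial Mat\'ern model and a valid temporal Mat\'ern model that agree at the origin need not be the margins of any random field. For any number of variables with Mat\'ern or other regular margins, we construct one non-separable class that reaches the bivariate optimum for all pairs at once, up to a constant times the square root of a logarithm. No model can remove this factor, whereas models with Gneiting direct covariances can lose a power. Finally, we give a closed-form class that reproduces every attainable pair of multivariate Mat\'ern or Cauchy margins exactly, after an arbitrarily small shrinkage of the cross-covariances.

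\bigskip
\noindent{\bf Keywords} Comparison of experiments; Gneiting class; Hellinger affinity; Mat\'ern covariance; Multivariate random fields; Separability.

\section{Introduction}

Weather and environmental data usually consist of several variables recorded over space and time. These variables rarely share a range or a degree of smoothness, and yet they can be strongly correlated. Non-negative definiteness puts these two features in competition. This article locates the resulting limits and builds models that reach them. We begin with some notation.

\medskip

Let $\bZ(\mathbf{s},t)=\{Z_1(\mathbf{s},t),\dots,Z_p(\mathbf{s},t)\}^\top$, $(\mathbf{s},t)\in\RR^d\times\RR$, be a real random field with zero means and unit variances. When it is stationary, write $\bC(\h,u)=\E\{\bZ(\mathbf{s},t)\bZ(\mathbf{s}+\h,t+u)^\top\}$. Its spatial margin, temporal margin and colocated correlation matrix are
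\[
\bS(\h)=\bC(\h,0),\qquad \bT(u)=\bC(\mathbf{0},u),\qquad \bR=\bC(\mathbf{0},0).
\]
The diagonal entries $S_i$ and $T_i$ of $\bS$ and $\bT$ are called the direct margins. Together with $\bR$, they are the first quantities estimated in an exploratory analysis. All margins are assumed continuous.

\medskip

Building on \citet{Gneiting2002} and on the multivariate Mat\'ern model of \citet{Gneiting2010}, \citet{Bourotte2016} introduced the class
\begin{equation}
C_{ij}(\h,u)=\frac{R_{ij}}{\psi(u^2)^{d/2}}\,{\cal M}\left(\frac{\h}{\psi(u^2)^{1/2}};r_{ij},\nu_{ij}\right),
\label{eq:BAP}
\end{equation}
where ${\cal M}(\cdot\,;r,\nu)$ is the Mat\'ern correlation function with scale $r$ and smoothness $\nu$, and $\psi$ is a Bernstein function with $\psi(0)=1$. In their parameterization, $R_{ij}$ is the entry $\beta_{ij}$ of a free correlation matrix, multiplied by a factor that depends on the margins of variables $i$ and $j$. All variables in (\ref{eq:BAP}) have the same temporal correlation function, and the authors left open the construction of models that are flexible in time as well as in space.

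Several constructions have since removed this restriction. \citet{Allard2022}, \citet{Porcu2022} and \citet{Dorr2023a,Dorr2023b} use pseudo cross-variograms. \citet{Emery2023} weaken the conditions on the generators of the Gneiting class, while \citet{Allard2025} and \citet{Yarger2026} add non-stationarity and asymmetry. These works give validity conditions for covariances of a given form. To our knowledge, it has remained unknown which restrictions on $\bR$ come from the chosen form and which are forced by the margins themselves.

\medskip

We therefore start from the margins and ask whether any random field has them. For $p=1$ the product $S_1(\h)T_1(u)$ always works. For $p\geq2$ we obtain three main results.
\begin{enumerate}
\item For two variables with arbitrary direct margins, the attainable correlations form an interval $[-\rho^*,\rho^*]$, and $\rho^*$ is given by an explicit integral (Theorem \ref{th:two}).
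\item For any number of variables with regular margins, one non-separable class has $R_{ij}=\beta_{ij}\rho_{ij}$, with $[\beta_{ij}]$ a free correlation matrix and $\rho_{ij}\geq c\,\rho^*_{ij}/\{\log(e/\rho_{ij}^*)\}^{1/2}$ for all pairs. The constant depends neither on $p$ nor on the ranges (Theorem \ref{th:many}). This order is the best possible. With Gneiting direct covariances, the correlation can be limited to the order $(\rho^*_{ij})^{4/3}$ (Theorem \ref{th:sharp}).
\item A closed-form class reproduces all attainable margins, cross-covariances included, up to an arbitrarily small shrinkage of the latter. It requires only isotropy and mild conditions on the spectral densities (Theorem \ref{th:closed}).
\end{enumerate}

Some of our tools come from other fields. The bound on a purely spatial correlation by the Hellinger affinity of two spectra is a known consequence of \citet{Cramer1940}; see \citet{Kleiber2017} for the underlying notion of coherence and \citet{Giorgi2026} for a recent statement. That two matrix-valued measures may have no joint measure is known in optimal transport \citep{Ning2015}, and in quantum theory as the incompatibility of measurements \citep{Guhne2023}. The proof of Theorem \ref{th:two} uses the comparison theorem of \citet{Blackwell1953} and the known fact that two binary experiments have a least upper bound \citep{Torgersen1991,Bertschinger2014}. \citet{Kolchinsky2022} builds couplings from such upper bounds in information theory.

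\medskip

Section 2 treats the exact bounds. Section 3 presents the class for any number of variables and its optimality, and Section 4 the closed-form class. Section 5 gives two examples. All theorems are proved in the Appendix.

\section{The attainable correlations}

A \emph{direct specification} consists of correlation functions $S_i$ on $\RR^d$ and $T_i$ on $\RR$, $i=1,\dots,p$, and of a correlation matrix $\bR$. A \emph{full specification} consists of valid matrix-valued correlation functions $\bS$ and $\bT$ with $\bS(\mathbf{0})=\bT(0)=\bR$. To treat both at once, let $\Pi$ be the identity map in the full case. In the direct case, let $\Pi$ set the off-diagonal entries of a matrix to zero, and put $\bS={\rm diag}(S_i)$ and $\bT={\rm diag}(T_i)$.

A specification is \emph{attainable} if some zero-mean random field satisfies, for all $\mathbf{s},t,\h,u$,
\[
\Pi\,\E\{\bZ(\mathbf{s},t)\bZ(\mathbf{s}+\h,t)^\top\}=\bS(\h),\qquad
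\Pi\,\E\{\bZ(\mathbf{s},t)\bZ(\mathbf{s},t+u)^\top\}=\bT(u),
\]
and $\E\{\bZ(\mathbf{s},t)\bZ(\mathbf{s},t)^\top\}=\bR$. The field need not be Gaussian, stationary or fully symmetric. Our upper bounds therefore apply to every modeling approach.

\medskip

Let $F_i$ and $G_i$ be the spectral probability measures of $S_i$ and $T_i$. A \emph{coupling} of $F_i$ and $G_i$ is a probability measure on $\RR^d\times\RR$ with these two marginals. The Hellinger affinity of two probability measures is $\A(P,Q)=\int(\dd P\,\dd Q)^{1/2}$, computed from densities with respect to any dominating measure. It is multiplicative on product measures. It does not decrease when the same map or Markov kernel is applied to $P$ and $Q$.

\begin{lemma}
\label{lem}
A specification is attainable if and only if there is a measure $\bH$ on $\RR^d\times\RR$, with values in the non-negative definite Hermitian matrices and total mass $\bR$, such that the two marginals of $\Pi\bH$ are the spectral measures of $\bS$ and $\bT$. It is then attained by a stationary Gaussian field, and
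\begin{equation}
|R_{ij}|\leq\A(H_{ii},H_{jj}).
\label{eq:hell}
\end{equation}
Moreover, if $H_i$ is a coupling of $F_i$ and $G_i$ for each $i$, and $[\beta_{ij}]$ is a correlation matrix, then
\begin{equation}
C_{ij}(\h,u)=\beta_{ij}\int\cos(\om^\top\h+\tau u)\,\{H_i(\dd\om,\dd\tau)\,H_j(\dd\om,\dd\tau)\}^{1/2}
\label{eq:class}
\end{equation}
is a valid covariance function with direct margins $S_i,T_i$ and with $R_{ij}=\beta_{ij}\A(H_i,H_j)$.
\end{lemma}

Consider first two variables. Define their spatial and temporal overlap functions by
\[
\Phi_S(\lambda)=\int\min(\lambda\,\dd F_1,\dd F_2),\qquad
\Phi_T(\lambda)=\int\min(\lambda\,\dd G_1,\dd G_2),\qquad\lambda>0.
\]

\begin{theorem}
\label{th:two}
Let $S_1,S_2,T_1,T_2$ be any continuous correlation functions. The direct specification with colocated correlation $R_{12}$ is attainable if and only if $|R_{12}|\leq\rho^*$, where
\begin{equation}
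\rho^*=\frac14\int_0^\infty\min\{\Phi_S(\lambda),\Phi_T(\lambda)\}\,\lambda^{-3/2}\,\dd\lambda .
\label{eq:rhostar}
\end{equation}
Every such value is attained by a mixture of separable covariance functions.
\end{theorem}

Replacing the minimum in (\ref{eq:rhostar}) by $\Phi_S$ gives the purely spatial bound $\rho_S=\A(F_1,F_2)$. Replacing it by $\Phi_T$ gives the purely temporal bound $\rho_T=\A(G_1,G_2)$. When both direct covariances are separable, $H_{ii}=F_i\otimes G_i$, and the largest correlation is $\rho_S\rho_T$ by Lemma \ref{lem}. Hence
\begin{equation}
\rho_S\,\rho_T\leq\rho^*\leq\min(\rho_S,\rho_T).
\label{eq:sandwich}
\end{equation}
The overlap functions are continuous, so the second inequality is strict exactly when $\Phi_S-\Phi_T$ takes both signs. The first inequality gives non-separability a further role. A correlation above $\rho_S\rho_T$ is possible only if at least one direct covariance is non-separable.

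For any $p$, we can say exactly when the temporal margins impose no restriction of their own.

\begin{proposition}
\label{prop}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every colocated correlation matrix of a spatial field with direct margins $S_1,\dots,S_p$ remains attainable when $T_1,\dots,T_p$ are also prescribed.
\item[(ii)] There is a Markov kernel from $\RR^d$ to $\RR$, the same for all $i$, that maps $F_i$ to $G_i$.
\end{enumerate}
\end{proposition}

\section{A non-separable class for any number of variables}

Let $\rho^*_{ij}$ be the value of (\ref{eq:rhostar}) for variables $i$ and $j$. The coupling of $F_i$ and $G_i$ that attains it depends on $j$, whereas a $p$-variate model must use one coupling per variable. Product couplings guarantee $(\rho^*_{ij})^2$, by (\ref{eq:sandwich}).

For arbitrary margins, no better guarantee exists. To see this, take $M$ spatial spectra and $M$ temporal spectra, each family having disjoint supports. Introduce one variable $j$ for each of the $M^2$ combinations, and a variable $0$ whose two spectra are the averages of the two families. For the pair $(0,j)$, both overlap functions equal $\min(\lambda/M,1)$, so $\rho^*_{0j}=M^{-1/2}$. The measures $H_{jj}$ are carried by disjoint sets, so (\ref{eq:hell}) gives $\sum_jR_{0j}^2\leq1$. Thus $|R_{0j}|\leq(\rho_{0j}^*)^2$ for some $j$. For the margins used in practice, much more can be achieved.

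\medskip

Let $\om$ be distributed according to the spectral measure of an isotropic correlation function on $\RR^m$, with $\om\neq\mathbf{0}$ almost surely. Let $\Psi$ be the distribution function of $\log\|\om\|$. For $\kappa\geq1$, we call the correlation function \emph{$\kappa$-regular} if $\Psi$ is continuously differentiable, $0<\Psi<1$, and
\begin{equation}
\kappa^{-1}\leq\frac{\Psi'(x)}{\min\{\Psi(x),1-\Psi(x)\}}\leq\kappa,\qquad x\in\RR.
\label{eq:regular}
\end{equation}
Changing the range only translates $\Psi$, so it does not affect $\kappa$. For the Mat\'ern model with unit scale, $\Psi'(x)\propto e^{mx}(1+e^{2x})^{-\nu-m/2}$, which is comparable to $\min(e^{mx},e^{-2\nu x})$. One value of $\kappa$ therefore serves for all ranges and all $\nu$ in a compact subset of $(0,\infty)$.

More generally, suppose the spectral density is positive and continuous away from the origin, and regularly varying with index above $-m$ at the origin and below $-m$ at infinity. Then (\ref{eq:regular}) holds for some $\kappa$, by Karamata's theorem. This covers the Cauchy models $(1+\|\h\|^{\alpha})^{-\nu}$ with $0<\alpha<2$, with or without long memory \citep{Lim2009}.

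\medskip

The \emph{level} of a frequency $\om$ is the integer part of $-\log_2\min(\Psi,1-\Psi)$, evaluated at $\log\|\om\|$. It takes the value $k\geq1$ with probability $2^{-k}$. A high level indicates a frequency that is unusually low or unusually high for the variable considered. We join the spatial and temporal levels with the weights
\[
q_{kl}=\frac13\left\{2^{-k-l}+\frac{2^{-\max(k,l)}}{\max(k,l)}\right\}\quad(k\neq l),\qquad q_{kk}=2^{-k}-\sum_{l\neq k}q_{kl}.
\]
We have $\sum_{l\neq k}2^{-\max(k,l)}/\max(k,l)\leq2^{-k}\{(k-1)/k+1/(k+1)\}\leq2^{-k}$. Hence, for all $k,l\geq1$,
\begin{equation}
3q_{kk}\geq2^{-k},\qquad 3q_{kl}\geq2^{-k-l},\qquad 3q_{kl}\geq\frac{2^{-\max(k,l)}}{\max(k,l)}.
\label{eq:q}
\end{equation}
Let $L_i(\om)$ and $L_i'(\tau)$ be the levels associated with $S_i$ and $T_i$. The $k$-th row and column of $[q_{kl}]$ sum to $2^{-k}$, so
\begin{equation}
H_i(\dd\om,\dd\tau)=2^{L_i(\om)+L_i'(\tau)}\,q_{L_i(\om),L_i'(\tau)}\,F_i(\dd\om)\,G_i(\dd\tau)
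\label{eq:copula}
\end{equation}
is a coupling of $F_i$ and $G_i$. It depends on the margins of variable $i$ only.

\begin{theorem}
\label{th:many}
For each $\kappa\geq1$ there is a constant $c_\kappa>0$ with the following property. Let $p\geq2$, let $S_i$ and $T_i$, $i=1,\dots,p$, be $\kappa$-regular, and let $[\beta_{ij}]$ be any correlation matrix. Then (\ref{eq:class}) and (\ref{eq:copula}) define a valid covariance function with direct margins $S_i,T_i$ and colocated correlations $R_{ij}=\beta_{ij}\rho_{ij}$, where $\rho_{ij}=\A(H_i,H_j)$ satisfies
\begin{equation}
c_\kappa\,\frac{\rho^*_{ij}}{\{\log(e/\rho^*_{ij})\}^{1/2}}\leq\rho_{ij}\leq\rho^*_{ij}\qquad\text{for all }i\neq j.
\label{eq:main}
\end{equation}
\end{theorem}

The next result shows that the logarithm is unavoidable. It also compares (\ref{eq:main}) with models in which a variable has a direct covariance of Gneiting type,
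\begin{equation}
\frac{\vartheta(u)}{\{1+\gamma(u)\}^{d/2}}\exp\left[-\frac{\|\h\|}{\{1+\gamma(u)\}^{1/2}}\right].
\label{eq:gneiting}
\end{equation}
Here $\gamma$ is any continuous variogram and $\vartheta$ any continuous correlation function on $\RR$. For an exponential spatial margin, this is the form of the direct covariances in (\ref{eq:BAP}) and in its versions based on pseudo cross-variograms. The choice $\gamma=0$ gives the separable models.

\begin{theorem}
\label{th:sharp}
Let $d\geq2$ and $N\geq1$, and let $T(u)$ be either $e^{-|u|}$ or $(1+|u|)^{-1}$. Consider $N+1$ variables with direct margins
\[
S_0(\h)=e^{-\|\h\|},\quad T_0(u)=T(u),\qquad S_j(\h)=e^{-2^N\|\h\|},\quad T_j(u)=T(2^ju),\quad 1\leq j\leq N.
\]
They are $\kappa$-regular, with $\kappa$ independent of $N$. There is a constant $c$, depending only on $d$, such that:
\begin{enumerate}
\item[(a)] $2^{-N/2}\leq\rho^*_{0j}\leq c\,2^{-N/2}$ for $1\leq j\leq N$;
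\item[(b)] every random field with these margins has $|R_{0j}|\leq c\,\rho^*_{0j}/\{\log(e/\rho^*_{0j})\}^{1/2}$ for some $j\geq1$;
\item[(c)] if in addition $Z_0$ has a covariance of the form (\ref{eq:gneiting}), then $|R_{0N}|\leq c\,(\rho^*_{0N})^{4/3}$.
\end{enumerate}
\end{theorem}

Part (c) concerns the pair $(Z_0,Z_N)$ alone and makes no assumption on its cross-covariance. The loss of a power cannot be repaired by better cross-covariances or sharper validity conditions. It comes from the space-time interaction of the Gneiting class itself.

\section{Closed-form models with prescribed margins}

We now return to both kinds of specification and seek models that require no numerical integration. We assume the following.

\medskip
\noindent\textbf{Condition (A).} $\bS(\h)$ depends only on $\|\h\|$, and $\bT(u)$ only on $|u|$. Both have spectral densities that are continuous away from the origin. The spectral densities of $S_i$ and $T_i$ are bounded below by positive multiples of $e^{-\|\om\|^2/4}$ and $e^{-\tau^2/4}$, respectively.
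\medskip

This condition holds for all valid isotropic multivariate Mat\'ern and Cauchy models. Indeed, their entries are multiples of mixtures of $e^{-\xi\|\h\|^2}$ over $\xi>0$, with mixing measures that charge $(1,\infty)$.

For $n\geq1$, $0\leq k\leq n$ and $\mathbf{v}\in\RR^m$, define
\[
e^{(m)}_{k,n}(\mathbf{v})=\binom nk\sum_{j=0}^{n-k}(-1)^j\binom{n-k}{j}(k+j+1)^{-m/2}\exp\left(-\frac{\|\mathbf{v}\|^2}{k+j+1}\right).
\]
The spectral density of this function is that of $e^{-\|\mathbf{v}\|^2}$ multiplied by $\binom nkx^k(1-x)^{n-k}$, where $x=e^{-\|\om\|^2/4}$. It is therefore a covariance function. Given real symmetric $p\times p$ matrices $\bB_{kl}$, set
\begin{align*}
\bP(\h,u)&=\sum_{k,l=0}^n\bB_{kl}\,e^{(d)}_{k,n}(\h)\,e^{(1)}_{l,n}(u),\qquad\bD=\bR-\bP(\mathbf{0},0),\\
\mathbf{U}(\h)&=\Pi\{\bS(\h)-\bP(\h,0)-\bD e^{-\|\h\|^2}\}+\tfrac12\bD e^{-\|\h\|^2},\\
\mathbf{V}(u)&=\Pi\{\bT(u)-\bP(\mathbf{0},u)-\bD e^{-u^2}\}+\tfrac12\bD e^{-u^2},
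\end{align*}
and
\begin{equation}
\bC(\h,u)=\bP(\h,u)+e^{-u^2}\,\mathbf{U}(\h)+e^{-\|\h\|^2}\,\mathbf{V}(u).
\label{eq:closed}
\end{equation}
The first term is a matrix analogue of the Bernstein copula \citep{Sancetta2004}. The other two restore the margins, in the spirit of product-sum models \citep{DeCesare2001}.

For $0<\eta<1$, the \emph{$\eta$-shrinkage} of a specification multiplies the off-diagonal entries of $\bS$, $\bT$ and $\bR$ by $\eta$. It leaves all direct margins, ranges and smoothness parameters unchanged.

\begin{theorem}
\label{th:closed}
Consider a direct or full specification that satisfies Condition (A), with any number of variables.
\begin{enumerate}
\item[(a)] The function (\ref{eq:closed}) reproduces the specification exactly. It is a valid covariance function if the matrices $\bB_{kl}$ and the spectral densities of $\mathbf{U}$ and $\mathbf{V}$ are non-negative definite.
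\item[(b)] The specification is attainable if and only if, for every $\eta\in(0,1)$, the conditions in (a) can be met for its $\eta$-shrinkage, with some $n$ and some matrices $\bB_{kl}$.
\end{enumerate}
\end{theorem}

The conditions in (a) are linear matrix inequalities in the $\bB_{kl}$, each indexed by at most one real frequency. Part (b) says that the class (\ref{eq:closed}) is complete. Under Condition (A), the margins and colocated correlations of any other model are also obtained within this class, up to an arbitrarily small shrinkage.

\section{Two examples with Mat\'ern margins}

\subsection{Temporal ranges that cost no correlation}

Let $S_i(\h)=e^{-r_i\|\h\|}$ and $T_i(u)=e^{-a_i|u|}$, $i=1,2$, with $r_1\leq r_2$. Put $k=r_2/r_1$ and $m=\max(a_1/a_2,a_2/a_1)$. Then
\[
\rho^*=\rho_S\quad\text{if and only if}\quad m\leq k.
\]
Indeed, under $F_i$ the first coordinate of $\om$ has a Cauchy distribution with scale $r_i$. Adding independent Cauchy noise lowers the ratio of the two scales to any value in $(1,k]$, and taking the reciprocal inverts this ratio. After rescaling, Proposition \ref{prop} applies whenever $m\leq k$, the case $m=1$ being trivial. Conversely, $F_2\leq kF_1$ gives $\Phi_S(k)=1$. The supremum of $\dd G_2/\dd G_1$ is $m$, so $\Phi_T(k)<1$ when $m>k$, and then $\rho^*<\rho_S$.

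The temporal ranges may thus differ by as large a factor as the spatial ranges, in either direction, at no cost. Separable direct covariances would multiply the bound by $\rho_T=m^{1/2}/{\rm AGM}(1,m)$, where AGM is the arithmetic-geometric mean. This factor is about $0.74$ for $m=10$ and $0.38$ for $m=100$.

\subsection{Valid margins that no random field has}

Let $d=2$ and let all scales equal one. Variable 1 has Mat\'ern smoothness $3/2$ in space and $1/2$ in time. Variable 2 has smoothness $1/2$ in space and $3/2$ in time.

The quantity $v=(1+\|\om\|^2)^{-1/2}$ has density $3v^2$ under $F_1$ and is uniform on $(0,1)$ under $F_2$. The angle $\theta=2\arctan|\tau|$ is uniform on $(0,\pi)$ under $G_1$, and $\dd G_2/\dd G_1=1+\cos\theta$. It follows that $\rho_S=\sqrt3/2$ and $\rho_T=2\sqrt2/\pi$. Moreover, $\Phi_S(\lambda)=\lambda$ for $\lambda\leq1/3$, $\Phi_T(\lambda)=1$ for $\lambda\geq2$, and otherwise
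\[
\Phi_S(\lambda)=1-\frac{2}{3\sqrt{3\lambda}},\qquad
\Phi_T(\lambda)=1+\frac{(\lambda-1)\arccos(\lambda-1)-\sqrt{\lambda(2-\lambda)}}{\pi}.
\]
We have $\Phi_T<\Phi_S$ on $(0,1/3]$ and $\Phi_S<\Phi_T$ on $[2,\infty)$, so $\rho^*<\min(\rho_S,\rho_T)$. Numerically,
\[
\rho_S\rho_T\approx0.780,\qquad\rho^*\approx0.825,\qquad\rho_S\approx0.866,\qquad\rho_T\approx0.900.
\]
The parsimonious bivariate Mat\'ern models with these direct margins have cross-smoothness 1. They are valid for $|R_{12}|\leq\rho_S$ in space and for $|R_{12}|\leq\rho_T$ in time \citep{Gneiting2010}. For $\rho^*<R_{12}\leq\rho_S$, for instance $R_{12}=0.85$, both models are valid, yet no space-time random field has them as margins.

\section{Discussion}

Flexibility in both space and time has a limit that depends only on the margins, and this limit can be stricter than both the spatial and the temporal one. Theorem \ref{th:two} computes it for two variables, which gives a benchmark for any parametric family. Theorems \ref{th:many} and \ref{th:sharp} identify the exact worst-case order of the further loss when many variables with regular margins are modeled together. Theorem \ref{th:closed} shows that requiring a closed form costs essentially nothing.

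\medskip

Several questions remain. For $p\geq3$ the attainable set is characterized through matrix inequalities, and we have no formula comparable to (\ref{eq:rhostar}). The constant $c_\kappa$ has not been optimized, so the guarantee (\ref{eq:main}) improves on that of separable models only when the margins are sufficiently dissimilar. We also give no bound on the order $n$ needed in Theorem \ref{th:closed}. Finally, the results concern existence and optimality. Estimation and predictive performance on data have not been studied.

\section*{Appendix}

For Hermitian matrices, $\mathbf{A}\preceq\mathbf{B}$ means that $\mathbf{B}-\mathbf{A}$ is non-negative definite. The map $\Pi$ preserves this order and fixes the identity matrix $\bI$.

\medskip
\noindent\textbf{Proof of Lemma \ref{lem}}

Suppose that $\bZ$ attains the specification. Like every abelian group, $\RR^{d+1}$ has an invariant mean, that is, a positive, normalized, translation-invariant linear functional $\mathrm{M}$ on all bounded functions \citep{Greenleaf1969}. Put $\bC(\mathbf{k})=\mathrm{M}_{\mathbf{x}}\,\E\{\bZ(\mathbf{x})\bZ(\mathbf{x}+\mathbf{k})^\top\}$. By invariance, $\bC(-\mathbf{k})=\bC(\mathbf{k})^\top$ and
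\[
\sum_{\alpha,\beta}\mathbf{a}_\alpha^\top\bC(\mathbf{x}_\beta-\mathbf{x}_\alpha)\mathbf{a}_\beta=\mathrm{M}_{\mathbf{x}}\,\E\Big\{\sum_\alpha\mathbf{a}_\alpha^\top\bZ(\mathbf{x}+\mathbf{x}_\alpha)\Big\}^2\geq0 .
\]
Thus $\bC$ is a stationary covariance function with the same specification. It is continuous, because an increment of $Z_j$ over a lag $(\h,u)$ has standard deviation at most $\{2-2S_j(\h)\}^{1/2}+\{2-2T_j(u)\}^{1/2}$.

By the theorem of \citet{Cramer1940}, a continuous matrix-valued covariance function is the Fourier transform of a non-negative definite matrix-valued measure $\bH$. Uniqueness of Fourier transforms identifies the marginals of $\Pi\bH$. The density of $\bH$ with respect to its trace is non-negative definite almost everywhere, and its $2\times2$ principal minors give (\ref{eq:hell}).

Conversely, given $\bH$, the real part of its Fourier transform is a valid covariance function with the required specification. It is the covariance of a stationary Gaussian field. For (\ref{eq:class}), take $\dd H_{ij}=\beta_{ij}(\dd H_i\,\dd H_j)^{1/2}$. Its density is the Hadamard product of $[\beta_{ij}]$ with an outer product, and is therefore non-negative definite. $\square$

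\medskip
\noindent\textbf{Proof of Theorem \ref{th:two}}

For $a,b\geq0$, direct integration gives $\frac14\int_0^\infty\min(\lambda a,b)\lambda^{-3/2}\dd\lambda=(ab)^{1/2}$. By Tonelli's theorem,
\begin{equation}
\A(P,Q)=\frac14\int_0^\infty\left\{\int\min(\lambda\,\dd P,\dd Q)\right\}\lambda^{-3/2}\,\dd\lambda .
\label{eq:layer}
\end{equation}

\emph{Necessity.} Let $\bH$ be as in Lemma \ref{lem}. The first marginal of the measure $\min(\lambda H_{11},H_{22})$ is dominated by both $\lambda F_1$ and $F_2$. Its mass is therefore at most $\Phi_S(\lambda)$. In the same way, it is at most $\Phi_T(\lambda)$. Now (\ref{eq:hell}) and (\ref{eq:layer}) give $|R_{12}|\leq\rho^*$.

\emph{Sufficiency.} The function $\Phi=\min(\Phi_S,\Phi_T)$ is concave and non-decreasing, with $0\leq\Phi(\lambda)\leq\min(\lambda,1)$. Its right derivative is thus non-increasing, at most one, and tends to zero at infinity. Let $\sigma$ be the measure on $(0,\infty)$ such that $\sigma((\lambda,\infty))$ equals this derivative at $\lambda$. Then
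\[
\int\min(\lambda,x)\,\sigma(\dd x)=\Phi(\lambda),\qquad\int\sigma(\dd x)\leq1,\qquad\int x\,\sigma(\dd x)\leq1 .
\]
On $[0,\infty]$, complete $\sigma(\dd x)$ to a probability measure $P_1$ by an atom at $0$. Complete $x\,\sigma(\dd x)$ to a probability measure $P_2$ by an atom at $\infty$. Then $\int\min(\lambda\,\dd P_1,\dd P_2)=\Phi(\lambda)$, and $\A(P_1,P_2)=\rho^*$ by (\ref{eq:layer}).

We use Blackwell's theorem for binary experiments (\citealp{Blackwell1953}; \citealp[Chapter 10]{Torgersen1991}), which reads as follows. Let $(P_1,P_2)$ and $(Q_1,Q_2)$ be pairs of probability measures on two Polish spaces, with $\int\min(\lambda\,\dd P_1,\dd P_2)\leq\int\min(\lambda\,\dd Q_1,\dd Q_2)$ for all $\lambda>0$. Then one Markov kernel maps $P_1$ to $Q_1$ and $P_2$ to $Q_2$.

Since $\Phi\leq\Phi_S$ and $\Phi\leq\Phi_T$, there are kernels $K_S$ and $K_T$ that map $P_i$ to $F_i$ and to $G_i$, respectively, for $i=1,2$. Define the correlation functions
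\[
S^x(\h)=\int\cos(\om^\top\h)\,K_S(x,\dd\om),\qquad T^x(u)=\int\cos(\tau u)\,K_T(x,\dd\tau).
\]
For $\beta_{11}=\beta_{22}=1$ and $\beta_{12}=\beta_{21}\in[-1,1]$, let
\[
C_{ij}(\h,u)=\beta_{ij}\int S^x(\h)\,T^x(u)\,\{P_i(\dd x)P_j(\dd x)\}^{1/2}.
\]
This is a mixture of separable covariance functions with non-negative definite matrix weights, so it is valid. Its direct margins are $S_i$ and $T_i$, and $C_{12}(\mathbf{0},0)=\beta_{12}\rho^*$. $\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop}}

Assume (ii), with kernel $K$. View the spatial field as constant in time. Lemma \ref{lem} provides a non-negative definite measure $\mathbf{F}$ on $\RR^d$ with diagonal entries $F_i$ and total mass $\bR$. The measure $\mathbf{F}(\dd\om)K(\om,\dd\tau)$ then satisfies the conditions of Lemma \ref{lem} for the margins $S_i,T_i$.

Assume (i). The matrix $[\A(F_i,F_j)]$ is attained in space by the spectral measure $[(\dd F_i\,\dd F_j)^{1/2}]$, so it is attained in space and time by some $\bH$. Write $H_{ii}=F_i(\dd\om)K_i(\om,\dd\tau)$, and let $f_i$ be the density of $F_i$ with respect to $F=\sum_iF_i$. By (\ref{eq:hell}),
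\[
\int(f_if_j)^{1/2}\,\dd F\leq\A(H_{ii},H_{jj})=\int(f_if_j)^{1/2}\,\A\{K_i(\om,\cdot),K_j(\om,\cdot)\}\,F(\dd\om).
\]
An affinity is at most one, with equality only for identical measures. Hence $K_i(\om,\cdot)=K_j(\om,\cdot)$ for $F$-almost every $\om$ with $f_i(\om)f_j(\om)>0$. Set $K(\om,\cdot)=K_i(\om,\cdot)$ for the first $i$ such that $f_i(\om)>0$. This kernel satisfies (ii). $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:many}}

Validity follows from Lemma \ref{lem}, and the upper bound from Theorem \ref{th:two}. We prove the lower bound for the pair $(1,2)$ and write $\rho^*=\rho^*_{12}$. This number is positive by (\ref{eq:sandwich}). The constants implied by $\gtrsim$ depend only on $\kappa$.

\emph{Step 1: coordinates.} Let $\Psi_i$ be the distribution function attached to $S_i$, evaluated at $\log\|\om\|$. Put $z_i=\log_2(2\Psi_i)$ if $\Psi_i\leq1/2$, and $z_i=-\log_2\{2(1-\Psi_i)\}$ otherwise. Define $w_i$ from $T_i$ in the same way. Then $L_i=\lfloor|z_i|\rfloor+1$ and $L_i'=\lfloor|w_i|\rfloor+1$. Under $F_i$ and $G_i$, the variables $z_i$ and $w_i$ are symmetric and exceed $t\geq0$ with probability $2^{-t-1}$.

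Under $H_i$, the pair $(z_i,w_i)$ has a density $D$ that does not depend on $i$. With $k=\lfloor|z|\rfloor+1$ and $l=\lfloor|w|\rfloor+1$,
\begin{equation}
D(z,w)=\tfrac14(\log2)^2\,2^{k+l-|z|-|w|}\,q_{kl}\gtrsim q_{kl}.
\label{eq:D}
\end{equation}
By (\ref{eq:regular}), the derivative of $z_i$ with respect to $\log\|\om\|$ lies between $1/(\kappa\log2)$ and $\kappa/\log2$, and likewise for $w_i$. Hence $z_2=\phi(z_1)$ and $w_2=\chi(w_1)$, where $\phi$ and $\chi$ are increasing bijections of $\RR$ with derivatives in $[\kappa^{-2},\kappa^2]$.

Given $(\|\om\|,|\tau|)$, the direction of $\om$ and the sign of $\tau$ are independent and uniform under both $H_1$ and $H_2$. The affinity can therefore be computed in the coordinates $(z,w)=(z_1,w_1)$. In them, $H_2$ has density $D\{\phi(z),\chi(w)\}\phi'(z)\chi'(w)$, so
\begin{equation}
\rho_{12}\geq\kappa^{-2}\iint\big[D(z,w)\,D\{\phi(z),\chi(w)\}\big]^{1/2}\,\dd z\,\dd w .
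\label{eq:aff}
\end{equation}
Let $\zeta$ and $\zeta'$ be the zeros of $\phi$ and $\chi$. The density $D$ is symmetric, and even in each argument. We may thus change the signs of $(z_1,z_2)$, change those of $(w_1,w_2)$, or exchange the two pairs, so as to have $0\leq\zeta'\leq\zeta$. Put $n=\lfloor\zeta\rfloor+1$ and $n'=\lfloor\zeta'\rfloor+1$. For $k\geq1$, put
\[
s_k=\max\{0,-\phi(k),-\chi(k)\},\qquad t_k=2^{-(k+s_k)/2}.
\]

\emph{Step 2: an upper bound for all couplings.} Let $\tilde H_i$ be any coupling of $F_i$ and $G_i$. Partition the frequency domain into $E_1=\{\max(z_1,w_1)\leq1\}$ and $E_k=\{k-1<\max(z_1,w_1)\leq k\}$, $k\geq2$. A union bound gives $\tilde H_1(E_k)\leq2^{1-k}$. On $E_k$ we have $z_2\leq\phi(k)$ and $w_2\leq\chi(k)$, so $\tilde H_2(E_k)\leq2^{-s_k}$. Therefore $\A(\tilde H_1,\tilde H_2)\leq\sqrt2\sum_kt_k$.

For $k\geq n$ we have $s_k=0$, so $\sum_{k>n}t_k\leq3t_n$. By Theorem \ref{th:two} and (\ref{eq:hell}),
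\begin{equation}
\rho^*\leq6\sum_{k=1}^nt_k .
\label{eq:upper}
\end{equation}

\emph{Step 3: a lower bound for the couplings (\ref{eq:copula}).} For $1\leq k\leq n$, consider the square $(k-1,k)\times(l-1,l)$ with $l=\min(k,n')$. These squares are disjoint. On the $k$-th square, $\phi(z)\geq\phi(k)-\kappa^2\geq-s_k-\kappa^2$. Also $\phi(z)\leq\kappa^2$, because $z\leq\zeta+1$. Thus $|\phi(z)|\leq s_k+\kappa^2$. We apply (\ref{eq:D}) and (\ref{eq:q}) in two cases.
\begin{itemize}
\item If $k\leq n'$, then $l=k$, and the same argument gives $|\chi(w)|\leq s_k+\kappa^2$. The first bound in (\ref{eq:q}) yields $D(z,w)\gtrsim2^{-k}$. The third yields $D\{\phi(z),\chi(w)\}\gtrsim2^{-s_k}/(1+s_k)$.
\item If $k>n'$, then $|w-\zeta'|\leq1$, so $|\chi(w)|\leq\kappa^2$. The third bound in (\ref{eq:q}) yields $D(z,w)\gtrsim2^{-k}/k$. The second yields $D\{\phi(z),\chi(w)\}\gtrsim2^{-s_k}$.
\end{itemize}
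In both cases the product of the two densities is $\gtrsim t_k^2/(k+s_k)$. By (\ref{eq:aff}),
\begin{equation}
\rho_{12}\gtrsim\sum_{k=1}^n\frac{t_k}{(k+s_k)^{1/2}} .
\label{eq:lower}
\end{equation}

\emph{Step 4: comparison.} Let $\epsilon=(\rho^*/72)^2$. Since $t_k\leq2^{-k/2}$, the terms with $t_k<\epsilon$ sum to at most $\epsilon^{1/2}\sum_{k\geq1}2^{-k/4}\leq6\epsilon^{1/2}=\rho^*/12$. By (\ref{eq:upper}), the other terms with $k\leq n$ sum to at least $\rho^*/12$. For each of them, $k+s_k=2\log_2(1/t_k)\leq4\log_2(72/\rho^*)$. Inserting this in (\ref{eq:lower}) proves (\ref{eq:main}). $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:sharp}}

Put $r=2^N$. The constants implied by $\lesssim$ depend only on $d$. The measure $G_0$ is the law of $Y\tau'$, where $\tau'$ is standard Cauchy. Here $Y=1$ if $T(u)=e^{-|u|}$, and $Y$ is an independent standard exponential variable if $T(u)=(1+|u|)^{-1}$.

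In the second case the density of $G_0$ is $\pi^{-1}\int_0^\infty ye^{-y}(y^2+\tau^2)^{-1}\dd y$. It is of order $\log(1/|\tau|)$ at the origin and $\tau^{-2}$ at infinity, which gives (\ref{eq:regular}). The exponential margins are Mat\'ern models, and rescaling preserves $\kappa$. This proves the regularity claim. In both cases, $|\tau|^{5/6}$ and $|\tau|^{-5/6}$ are $G_0$-integrable.

\emph{Lower bound in (a).} For $j\geq1$, the density of $F_j$ is $r(r^2+\|\om\|^2)^{-(d+1)/2}$ times a constant that depends only on $d$. Hence $F_j\leq rF_0$. The same inequality in dimension one, applied conditionally on $Y$, gives $G_j\leq2^jG_0\leq rG_0$. Both overlap functions of the pair $(0,j)$ are thus at least $\min(\lambda/r,1)$, and (\ref{eq:rhostar}) gives $\rho^*_{0j}\geq r^{-1/2}$.

\emph{A weighted inequality.} Let $\bH$ be the measure constructed in the proof of Lemma \ref{lem}. Put
\[
a(\om)=\min(1,\|\om\|/r),\qquad b_j(\tau)=\min(|\tau|/2^j,\,2^j/|\tau|),\qquad W_j=a^{-9/5}+b_j^{-5/6}.
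\]
The integral $\int W_j\,\dd H_{jj}$ involves only the marginals of $H_{jj}$, under which $\om/r$ has law $F_0$ and $\tau/2^j$ has law $G_0$. It is $\lesssim1$, since $9/5<d$. Moreover $W_j\geq(a^{-9/5})^{3/5}(b_j^{-5/6})^{2/5}$. By (\ref{eq:hell}) and the Cauchy--Schwarz inequality,
\begin{equation}
R_{0j}^2\leq\int W_j\,\dd H_{jj}\int W_j^{-1}\,\dd H_{00}\lesssim\int a(\om)^{27/25}\,b_j(\tau)^{1/3}\,H_{00}(\dd\om,\dd\tau).
\label{eq:weighted}
\end{equation}
The measure $F_0$ is the law of $\om=\mathbf{X}/|\xi|$, where $\mathbf{X}\in\RR^d$ and $\xi\in\RR$ are independent and standard Gaussian. The density of $\xi$ is bounded and $27/25>1$, so
\begin{equation}
\E\{a(\om)^{27/25}\mid\mathbf{X}\}\lesssim\int_0^\infty\min\left(1,\frac{\|\mathbf{X}\|}{rv}\right)^{27/25}\dd v\lesssim\frac{\|\mathbf{X}\|}{r}.
\label{eq:cond}
\end{equation}

\emph{Upper bound in (a), and (b).} We have $\sum_jb_j(\tau)^{1/3}\lesssim1$ uniformly in $\tau$, by comparison with two geometric series. Summing (\ref{eq:weighted}) and using (\ref{eq:cond}) gives
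\[
\sum_{j=1}^NR_{0j}^2\lesssim1/r.
\]
The same argument, applied to an optimal bivariate field for the pair $(0,j)$, gives $(\rho_{0j}^*)^2\lesssim1/r$. This completes (a). By the last display, some $j$ has $R_{0j}^2\lesssim1/(rN)$. By (a), $1/r\leq(\rho_{0j}^*)^2$ and $\log(e/\rho^*_{0j})\leq2N$. This proves (b).

\emph{Part (c).} The averaging in Lemma \ref{lem} leaves a stationary direct covariance unchanged, so $H_{00}$ is the spectral measure of (\ref{eq:gneiting}). We represent it in the manner of \citet{Allard2020}. Since $\gamma$ is a variogram, $\vartheta(u)\exp\{-\|\mathbf{X}\|^2\gamma(u)/2\}$ is a characteristic function in $u$. Given $(\mathbf{X},\xi)$, draw $\tau$ from the corresponding law. With $\om=\mathbf{X}/|\xi|$, a Gaussian integration gives
\[
\E\{e^{{\rm i}(\om^\top\h+\tau u)}\mid\xi\}=\frac{\vartheta(u)}{\{1+\gamma(u)\}^{d/2}}\exp\left[-\frac{\|\h\|^2}{2\xi^2\{1+\gamma(u)\}}\right].
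\]
Its expectation over $\xi$ is (\ref{eq:gneiting}). Thus $(\om,\tau)$ has law $H_{00}$, and $\xi$ is independent of $(\mathbf{X},\tau)$. From (\ref{eq:weighted}), (\ref{eq:cond}) and $b_N(\tau)\leq|\tau|/r$,
\[
R_{0N}^2\lesssim r^{-4/3}\,\E(\|\mathbf{X}\|\,|\tau|^{1/3})\leq r^{-4/3}\,(d\,\E|\tau|^{2/3})^{1/2}\lesssim r^{-4/3},
\]
because $\tau$ has law $G_0$. Finally, $r^{-2/3}\leq(\rho^*_{0N})^{4/3}$ by (a). $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:closed}}

(a) Since $\Pi\bS(\mathbf{0})=\Pi\bT(0)=\Pi\bR$, we have $\mathbf{U}(\mathbf{0})=\mathbf{V}(0)=\bD/2$. Hence
\[
\bC(\h,0)=\bP(\h,0)+\bD e^{-\|\h\|^2}+\Pi\{\bS(\h)-\bP(\h,0)-\bD e^{-\|\h\|^2}\}.
\]
This gives $\Pi\bC(\h,0)=\bS(\h)$ and $\bC(\mathbf{0},0)=\bR$. The temporal margin is obtained in the same way. Under the stated conditions, each of the three terms in (\ref{eq:closed}) is valid.

(b) Suppose that valid models exist for every $\eta$. Their entries are bounded by one. By Tychonoff's theorem they have a pointwise cluster point as $\eta\to1$. It is a valid covariance function with the original specification, which is therefore attainable.

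Conversely, suppose that the specification is attainable, and fix $\eta\in(0,1)$. We use the coordinates $x=e^{-\|\om\|^2/4}$ and $y=e^{-\tau^2/4}$. Let $\mu_S$ and $\mu_T$ be the laws of $x$ and $y$ under the spectral measures of $e^{-\|\h\|^2}$ and $e^{-u^2}$. They have positive continuous densities on $(0,1)$.

Take $\bH$ from Lemma \ref{lem}. Let $\bH^\eta$ be the image in these coordinates of
\[
\eta\,{\rm Re}\,\bH+(1-\eta)\,{\rm diag}(F_i\otimes G_i).
\]
It is a real symmetric non-negative definite measure, carried by $(0,1)^2$. Its total mass is the shrunken correlation matrix $\bR^\eta$. The marginals of $\Pi\bH^\eta$ have densities $\mathbf{f}(x)$ and $\mathbf{g}(y)$ with respect to $\mu_S$ and $\mu_T$. These are the spectral densities of the shrunken margins divided by the Gaussian ones. By Condition (A) they are continuous on $(0,1)$.

The lower bounds in Condition (A) provide $\epsilon>0$ such that
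\[
\bH'=\bH^\eta-2\epsilon\,\bI\,\mu_S\otimes\mu_T
\]
is still non-negative definite. The marginals of $\Pi\bH'$ have densities $\mathbf{f}-2\epsilon\bI\succeq0$ and $\mathbf{g}-2\epsilon\bI\succeq0$. Put $\delta=\epsilon/3$.

\emph{Smoothing.} Choose a compact interval $J\subset(0,1)$ such that the mass of $\bH'$ outside $J^2$ has operator norm at most $\delta/2$. Fix a compact neighborhood $J'\subset(0,1)$ of $J$. Convolve the restriction of $\bH'$ to $J^2$ with a product of two continuous probability densities supported in $[-\theta,\theta]$. For small $\theta$, the result has a continuous non-negative definite density $\mathbf{Q}(x,y)$ with respect to $\mu_S\otimes\mu_T$. This density vanishes outside $J'\times J'$, and the convolution leaves the total mass unchanged.

On $J'$, the Lebesgue density of the first marginal of $\Pi\mathbf{Q}\,\dd\mu_S\,\dd\mu_T$ is bounded, in the order $\preceq$, by a weighted average over $[x-\theta,x+\theta]$ of the Lebesgue density of $(\mathbf{f}-2\epsilon\bI)\,\dd\mu_S$. The latter density is continuous, so these averages converge to it uniformly on $J'$ as $\theta\to0$. The density of $\mu_S$ is bounded below on $J'$, and outside $J'$ the marginal vanishes. For small $\theta$ we therefore have
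\[
\Pi\int\mathbf{Q}(x,y)\,\mu_T(\dd y)\preceq\mathbf{f}(x)-(2\epsilon-\delta/2)\bI,\qquad0<x<1,
\]
and the analogous bound with $\mathbf{g}(y)$.

\emph{Polynomial approximation.} Extend $\mathbf{Q}$ by zero to $[0,1]^2$ and set $\bB_{kl}=\mathbf{Q}(k/n,l/n)\succeq0$. The spectral density of $\bP$, divided by the Gaussian one, is then the Bernstein polynomial
\[
\mathbf{Q}_n(x,y)=\sum_{k,l=0}^n\bB_{kl}\binom nkx^k(1-x)^{n-k}\binom nly^l(1-y)^{n-l}.
\]
It converges to $\mathbf{Q}$ uniformly on $[0,1]^2$. For large $n$, the matrix $\bD=\bR^\eta-\iint\mathbf{Q}_n\,\dd\mu_S\,\dd\mu_T$ and the first marginal thus satisfy
\[
(2\epsilon-\delta)\bI\preceq\bD\preceq(2\epsilon+\delta)\bI,\qquad
\Pi\int\mathbf{Q}_n(x,y)\,\mu_T(\dd y)\preceq\mathbf{f}(x)-(2\epsilon-\delta)\bI .
\]
The spectral density of $\mathbf{U}$, divided by the Gaussian one, equals
\[
\mathbf{f}(x)-\Pi\int\mathbf{Q}_n(x,y)\,\mu_T(\dd y)-\Pi\bD+\tfrac12\bD .
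\]
It is bounded below by $\{(2\epsilon-\delta)-(2\epsilon+\delta)+(\epsilon-\delta/2)\}\bI=(\epsilon/6)\bI$. The same argument applies to $\mathbf{V}$. All the conditions in (a) are met. $\square$

\begin{thebibliography}{}

\bibitem[Allard et~al., 2025]{Allard2025}
Allard, D., Benoit, L., and Obakrim, S. (2025).
\newblock Modeling and simulating spatio-temporal, multivariate and nonstationary {G}aussian random fields: a {G}aussian mixtures perspective.
\newblock Preprint hal-05034982.

\bibitem[Allard et~al., 2022]{Allard2022}
Allard, D., Clarotto, L., and Emery, X. (2022).
\newblock Fully nonseparable {G}neiting covariance functions for multivariate space-time data.
\newblock {\em Spatial Statistics}, 52:100706.

\bibitem[Allard et~al., 2020]{Allard2020}
Allard, D., Emery, X., Lacaux, C., and Lantu\'ejoul, C. (2020).
\newblock Simulating space-time random fields with nonseparable {G}neiting-type covariance functions.
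\newblock {\em Statistics and Computing}, 30:1479--1495.

\bibitem[Bertschinger and Rauh, 2014]{Bertschinger2014}
Bertschinger, N. and Rauh, J. (2014).
\newblock The {B}lackwell relation defines no lattice.
\newblock arXiv:1401.3146.

\bibitem[Blackwell, 1953]{Blackwell1953}
Blackwell, D. (1953).
\newblock Equivalent comparisons of experiments.
\newblock {\em Annals of Mathematical Statistics}, 24:265--272.

\bibitem[Bourotte et~al., 2016]{Bourotte2016}
Bourotte, M., Allard, D., and Porcu, E. (2016).
\newblock A flexible class of non-separable cross-covariance functions for multivariate space-time data.
\newblock {\em Spatial Statistics}, 18:125--146.

\bibitem[Cram\'er, 1940]{Cramer1940}
Cram\'er, H. (1940).
\newblock On the theory of stationary random processes.
\newblock {\em Annals of Mathematics}, 41:215--230.

\bibitem[De~Cesare et~al., 2001]{DeCesare2001}
De~Cesare, L., Myers, D.~E., and Posa, D. (2001).
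\newblock Estimating and modeling space-time correlation structures.
\newblock {\em Statistics \& Probability Letters}, 51:9--14.

\bibitem[D\"orr and Schlather, 2023a]{Dorr2023a}
D\"orr, C. and Schlather, M. (2023a).
\newblock Characterization theorems for pseudo cross-variograms.
\newblock {\em Journal of Applied Probability}, 60:1219--1231.

\bibitem[D\"orr and Schlather, 2023b]{Dorr2023b}
D\"orr, C. and Schlather, M. (2023b).
\newblock Covariance models for multivariate random fields resulting from pseudo cross-variograms.
\newblock {\em Journal of Multivariate Analysis}, 197:105199.

\bibitem[Emery and Porcu, 2023]{Emery2023}
Emery, X. and Porcu, E. (2023).
\newblock Extending the {G}neiting class for modeling spatially isotropic and temporally symmetric vector random fields.
\newblock {\em Journal of Mathematical Analysis and Applications}, 525:127194.

\bibitem[Giorgi and Wallin, 2026]{Giorgi2026}
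Giorgi, E. and Wallin, J. (2026).
\newblock Bivariate geostatistical latent variable models for the analysis of antibody density data.
\newblock arXiv:2608.27534.

\bibitem[Gneiting, 2002]{Gneiting2002}
Gneiting, T. (2002).
\newblock Nonseparable, stationary covariance functions for space-time data.
\newblock {\em Journal of the American Statistical Association}, 97:590--600.

\bibitem[Gneiting et~al., 2010]{Gneiting2010}
Gneiting, T., Kleiber, W., and Schlather, M. (2010).
\newblock Mat\'ern cross-covariance functions for multivariate random fields.
\newblock {\em Journal of the American Statistical Association}, 105:1167--1177.

\bibitem[Greenleaf, 1969]{Greenleaf1969}
Greenleaf, F.~P. (1969).
\newblock {\em Invariant Means on Topological Groups and Their Applications}.
\newblock Van Nostrand Reinhold.

\bibitem[G\"uhne et~al., 2023]{Guhne2023}
G\"uhne, O., Haapasalo, E., Kraft, T., Pellonp\"a\"a, J.-P., and Uola, R. (2023).
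\newblock Incompatible measurements in quantum information science.
\newblock {\em Reviews of Modern Physics}, 95:011003.

\bibitem[Kleiber, 2017]{Kleiber2017}
Kleiber, W. (2017).
\newblock Coherence for multivariate random fields.
\newblock {\em Statistica Sinica}, 27:1675--1697.

\bibitem[Kolchinsky, 2022]{Kolchinsky2022}
Kolchinsky, A. (2022).
\newblock A novel approach to the partial information decomposition.
\newblock {\em Entropy}, 24:403.

\bibitem[Lim and Teo, 2009]{Lim2009}
Lim, S.~C. and Teo, L.~P. (2009).
\newblock Gaussian fields and {G}aussian sheets with generalized {C}auchy covariance structure.
\newblock {\em Stochastic Processes and their Applications}, 119:1325--1356.

\bibitem[Ning et~al., 2015]{Ning2015}
Ning, L., Georgiou, T.~T., and Tannenbaum, A. (2015).
\newblock On matrix-valued {M}onge--{K}antorovich optimal mass transport.
\newblock {\em IEEE Transactions on Automatic Control}, 60:373--382.

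\bibitem[Porcu et~al., 2022]{Porcu2022}
Porcu, E., Emery, X., and Mery, N. (2022).
\newblock Criteria and characterizations for spatially isotropic and temporally symmetric matrix-valued covariance functions.
\newblock {\em Computational and Applied Mathematics}, 41:223.

\bibitem[Sancetta and Satchell, 2004]{Sancetta2004}
Sancetta, A. and Satchell, S. (2004).
\newblock The {B}ernstein copula and its applications to modeling and approximations of multivariate distributions.
\newblock {\em Econometric Theory}, 20:535--562.

\bibitem[Torgersen, 1991]{Torgersen1991}
Torgersen, E. (1991).
\newblock {\em Comparison of Statistical Experiments}.
\newblock Cambridge University Press.

\bibitem[Yarger, 2026]{Yarger2026}
Yarger, D. (2026).
\newblock Connecting reflective asymmetries in multivariate spatial and spatio-temporal covariances.
\newblock arXiv:2601.20132.

\end{thebibliography}

\end{document}
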